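\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[The norm of a Hilbert-type bilinear form]{The norm of a Hilbert-type bilinear form and the largest norm of a composition operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the norm of the bilinear form on $\ell^2\times\ell^2$ with kernel $(mn)^{\alpha-1/2}/[\max(m,n)]^{2\alpha}$ for every $\alpha>0$. It was previously known for $\alpha\leq3/2$. The norm equals $2/\alpha$ if and only if $\alpha\leq\alpha_*=1.5179\ldots$. From $\alpha_*$ onwards it is represented by an explicit general Dirichlet series $1+4^{-\alpha}+2\cdot9^{-\alpha}+\cdots$ with rational coefficients, which is Mittag-Leffler summable in the whole range and converges absolutely for $\alpha\geq5/2$. This answers two questions of Brevig. It also gives the sharp upper bound for the norm of a composition operator on the Hardy space of Dirichlet series for every value of the symbol at $+\infty$.
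\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
For $0<\alpha<\infty$, consider the Hilbert-type bilinear form
\[B_\alpha(a,b) := \sum_{m=1}^\infty \sum_{n=1}^\infty a_m b_n \frac{(mn)^{\alpha-1/2}}{[\max(m,n)]^{2\alpha}},\]
and write $\|B_\alpha\|$ for its norm on $\ell^2\times\ell^2$. Motivated by a problem on composition operators, to which we return below, Brevig \cite[Thm.~1]{Brevig17} proved that
\begin{equation} \label{eq:brevig}
\max\left(\frac{2}{\alpha}\,,\,\zeta(1+2\alpha)\right) \leq \|B_\alpha\| \leq \max\left(\frac{2}{\alpha}\,,\,\zeta(1+\alpha)\right).
\end{equation}
Thus $\|B_\alpha\|=2/\alpha$ for $\alpha\leq1.48\ldots$. He showed that this identity is false for $\alpha\geq1.7$, and posed two questions \cite[Sec.~5.2]{Brevig17}. At which point does the identity break down? How fast does $\|B_\alpha\|-1$ tend to $0$ as $\alpha\to\infty$? By \eqref{eq:brevig}, the rate is between $4^{-\alpha}$ and $2^{-\alpha}$.

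Brevig, Perfekt and Pushnitski \cite{BPP24} later found that the matrix of $B_\alpha$ is the inverse of a Jacobi matrix. They proved that its spectrum consists of $[0,2/\alpha]$ and at most finitely many eigenvalues, all larger than $2/\alpha$, and that $\alpha\|B_\alpha\|$ is non-decreasing. Brevig \cite{Brevig24} then extended the identity $\|B_\alpha\|=2/\alpha$ to $\alpha\leq3/2$ by a Schur test, which he reports to fail from $\alpha=1.5069$ on. To our knowledge, $\|B_\alpha\|$ has not been determined in any case where it exceeds $2/\alpha$.

We will give a formula for $\|B_\alpha\|$ for every $\alpha$. For $n\geq2$, let
\[\psi_n(x,v) := \frac{1+(n+1+nx)v}{n-1+nx-v}.\]
To each tuple $k=(k_1,\ldots,k_d)$ of positive integers, of any length $d\geq1$, we attach the rational numbers
\begin{align*}
r(k) &:= \prod_{n=1}^d \left(1+\frac1n\right)^{k_n}, \\
\gamma(k) &:= \frac{1}{k_1}\big[x^{k_1-1}v_2^{k_2}\cdots v_d^{k_d}v_{d+1}^0\big] \prod_{n=2}^{d+1}\psi_n(x,v_n)^{k_{n-1}}.
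\end{align*}
The square brackets extract a Taylor coefficient at the origin. Unless otherwise indicated, sums over $k$ run over all such tuples.

\begin{thm} \label{thm:main}
There is a number $\alpha_*$, with $1.51798\leq\alpha_*<1.518$, such that $\|B_\alpha\|=2/\alpha$ if and only if $0<\alpha\leq\alpha_*$. For every $\alpha\geq\alpha_*$,
\begin{equation} \label{eq:main}
\|B_\alpha\| = 1+\lim_{\varepsilon\to0^+}\sum_k \frac{\gamma(k)\,r(k)^{-2\alpha}}{\Gamma(1+\varepsilon\log r(k))},
\end{equation}
where the series converges absolutely for each $\varepsilon>0$. If $\alpha\geq5/2$, then it converges absolutely also for $\varepsilon=0$, and $\|B_\alpha\|=1+\sum_k\gamma(k)r(k)^{-2\alpha}$. In particular, as $\alpha\to\infty$,
\begin{equation} \label{eq:asymp}
\|B_\alpha\| = 1+\frac{1}{4^\alpha}+\frac{2}{9^\alpha}+\frac{1}{16^\alpha}+\left(\frac{4}{81}\right)^{\alpha}+\frac{4}{25^\alpha}+O\left(\left(\frac{9}{256}\right)^{\alpha}\right).
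\end{equation}
\end{thm}

Theorem~\ref{thm:main} answers both questions above. It rests on a second description of the norm, which also identifies $\alpha_*$ and is better suited to computation. Set $q_n:=(n/(n+1))^{2\alpha}$ for $n\geq0$. For $\lambda>0$ and $n\geq1$, define $\Phi_n\colon[0,\infty]\to[0,\infty]$ by
\begin{equation} \label{eq:Phi}
\Phi_n(x) := \frac1n+\frac{q_nx}{1-(1-q_n)x/\lambda}
\end{equation}
when the denominator is positive, and by $\Phi_n(x):=\infty$ otherwise. These maps are continuous and non-decreasing in $x$, and non-increasing in $\lambda$. Hence the continued fraction
\[Z_\alpha(\lambda) := \lim_{N\to\infty}\Phi_1\circ\Phi_2\circ\cdots\circ\Phi_N(0)\]
exists in $[1,\infty]$ as a non-decreasing limit, and is non-increasing in $\lambda$. It is a nonlinear version of the zeta function in the lower bound of \eqref{eq:brevig}: putting $\lambda=\infty$ in \eqref{eq:Phi} gives $\zeta(1+2\alpha)$.

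\begin{thm} \label{thm:cf}
For $0<\alpha<\infty$, the norm $\|B_\alpha\|$ is the unique positive solution $\lambda$ of
\begin{equation} \label{eq:fixed}
\lambda = \max\left(\frac2\alpha\,,\,Z_\alpha(\lambda)\right).
\end{equation}
The number $\alpha_*$ is the largest solution of $\alpha Z_\alpha(2/\alpha)=2$. The restriction of $\alpha\mapsto\|B_\alpha\|$ to $[\alpha_*,\infty)$ extends analytically to a neighbourhood of this half-line, and there is a constant $c>0$ such that
\[\|B_\alpha\|-\frac2\alpha \sim c\,(\alpha-\alpha_*)^2, \qquad \alpha\to\alpha_*^+.\]
\end{thm}

A continued fraction appears because of the Jacobi structure discovered in \cite{BPP24}, and testing positivity by such a fraction is classical (see \cite{Wall}). Our main new tools are a two-sided estimate of Euler--Maclaurin type for the tails of $Z_\alpha(\lambda)$, which remains valid at the endpoint $\lambda=2/\alpha$ (Lemma~\ref{lem:tail}), and a change of variables which lets us solve \eqref{eq:fixed} by Lagrange inversion. The summation method in \eqref{eq:main} is M.~Riesz's extension \cite{Riesz} of Mittag-Leffler's method to Dirichlet series.

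We now turn to composition operators. Write $\mathbb{C}_\theta:=\{s\,:\,\mre(s)>\theta\}$, and let $\mathscr{H}^2$ be the Hilbert space of Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with norm $\|a\|_{\ell^2}$. Let $\mathscr{G}_0$ be the set of Dirichlet series $\varphi$ which converge uniformly in $\mathbb{C}_\varepsilon$ for all $\varepsilon>0$ and map $\mathbb{C}_0$ into $\mathbb{C}_{1/2}$. By a theorem of Gordon and Hedenmalm \cite{GH99}, these are exactly the symbols with finite $\varphi(+\infty)$ for which $\mathscr{C}_\varphi f:=f\circ\varphi$ is bounded on $\mathscr{H}^2$. Hedenmalm \cite[Prob.~3]{Hedenmalm04} asked for upper bounds for $\|\mathscr{C}_\varphi\|$ in terms of $\varphi(+\infty)$. Brevig \cite[Thm.~2]{Brevig17} showed that
\begin{equation} \label{eq:sup}
\sup\left\{\|\mathscr{C}_\varphi\|^2\,:\,\varphi\in\mathscr{G}_0,\ \varphi(+\infty)=w\right\} = \|B_\alpha\|
\end{equation}
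for $w\in\mathbb{C}_{1/2}$ and $\alpha=\mre(w)-1/2$. Theorem~\ref{thm:main} therefore gives the optimal bound with no restriction on $w$.

\begin{cor} \label{cor:comp}
Let $w\in\mathbb{C}_{1/2}$. The estimate
\[\|\mathscr{C}_\varphi\|\leq\sqrt{\frac{2}{\mre(w)-1/2}}\]
holds for all $\varphi\in\mathscr{G}_0$ with $\varphi(+\infty)=w$ if and only if $\mre(w)\leq1/2+\alpha_*=2.0179\ldots$, and it is then sharp. For all other $w$, the sharp upper bound for $\|\mathscr{C}_\varphi\|^2$ is the right-hand side of \eqref{eq:main} with $\alpha=\mre(w)-1/2$.
\end{cor}

For the essential norm there is no such transition. Andersson \cite[Cor.~1.2]{Andersson26} has recently shown that its sharp upper bound is $\sqrt{2/\alpha}$ for all $\alpha>0$.

In Section~\ref{sec:sections} we relate $B_\alpha$ to $Z_\alpha$. In Section~\ref{sec:tails} we estimate the tails of the continued fraction and locate $\alpha_*$. Theorem~\ref{thm:cf} is proved in Section~\ref{sec:cf}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}. Some remarks are collected in Section~\ref{sec:remarks}.

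\section{Finite sections and continued fractions} \label{sec:sections}
Let $\|B_\alpha\|_N$ be the norm of the restriction of $B_\alpha$ to sequences supported on $\{1,\ldots,N\}$. These numbers increase to $\|B_\alpha\|$ as $N\to\infty$.

\begin{lem} \label{lem:criterion}
Let $\alpha,\lambda>0$. Then $\|B_\alpha\|_N\leq\lambda$ if and only if $\Phi_1\circ\cdots\circ\Phi_N(0)\leq\lambda$. Consequently, $\|B_\alpha\|\leq\lambda$ if and only if $Z_\alpha(\lambda)\leq\lambda$.
\end{lem}

\begin{proof}
For a real sequence $a$ supported on $\{1,\ldots,N\}$, set
\[y_n := n^\alpha\sum_{m\geq n}a_mm^{-\alpha-1/2}, \qquad\text{so that}\qquad y_n=\frac{a_n}{\sqrt n}+\sqrt{q_n}\,y_{n+1}.\]
The kernel of $B_\alpha$ equals $(mn)^{-\alpha-1/2}[\min(m,n)]^{2\alpha}$. Writing the last factor as a telescoping sum, as in \cite[Sec.~2]{BPP24}, we find that
\begin{equation} \label{eq:squares}
B_\alpha(a,a)=\sum_{n=1}^N(1-q_{n-1})y_n^2.
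\end{equation}
By symmetry, $\|B_\alpha\|_N$ is the maximum of \eqref{eq:squares} over real unit vectors.

Put $x_{N+1}:=0$ and $x_n:=\Phi_n(x_{n+1})$ for $1\leq n\leq N$. If $n<N$ and $x_{n+1}\leq\lambda$, then $1/n<x_n<\infty$, and the Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:CS}
\frac{y_n^2}{x_n}\leq a_n^2+\frac{q_ny_{n+1}^2}{x_n-1/n} = a_n^2+\frac{y_{n+1}^2}{x_{n+1}}-\frac{1-q_n}{\lambda}\,y_{n+1}^2.
\end{equation}
Equality holds when $\sqrt n\,a_n=\sqrt{q_n}\,y_{n+1}/(x_n-1/n)$. We also have $y_N^2/x_N=a_N^2$. Hence, if $m\leq N$ and $x_n\leq\lambda$ for all $n>m$, then
\begin{equation} \label{eq:summed}
\frac{\lambda}{x_m}\,y_m^2+\sum_{n=m+1}^N(1-q_{n-1})y_n^2\leq\lambda\sum_{n=m}^Na_n^2.
\end{equation}

Suppose that $x_1\leq\lambda$. Since $\Phi_n(\lambda)=\lambda+1/n>\lambda$, we must have $x_n\leq\lambda$ for all $n$. Now \eqref{eq:squares} and \eqref{eq:summed} with $m=1$ show that $\|B_\alpha\|_N\leq\lambda$.

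Suppose instead that $x_1>\lambda$, and let $m$ be the largest index with $x_m>\lambda$. Take $a_N=1$, choose $a_{N-1},\ldots,a_m>0$ in turn to get equality in \eqref{eq:CS}, and let $a_n=0$ for $n<m$. Then \eqref{eq:summed} is an equality. Moreover, $y_n=(n/m)^\alpha y_m$ for $n\leq m$, so the first $m$ terms of \eqref{eq:squares} add up to $y_m^2>\lambda y_m^2/x_m$. Thus $B_\alpha(a,a)>\lambda\|a\|_{\ell^2}^2$.

The second statement follows on letting $N\to\infty$.
\end{proof}

For finitely supported $a$ we have the representation
\[B_\alpha(a,\overline a)=\frac\alpha\pi\int_{-\infty}^\infty\Big|\sum_{n\geq1}a_nn^{-1/2-it}\Big|^2\,\frac{dt}{\alpha^2+t^2}\]
from \cite[Sec.~2]{Brevig17}. As observed in \cite{BPP24}, it shows that $\alpha\|B_\alpha\|$ is non-decreasing. It also shows that $\|B_\alpha\|/\alpha$ is non-increasing, so $\|B_\alpha\|$ is continuous in $\alpha$. In view of \eqref{eq:brevig}, the set where $\|B_\alpha\|=2/\alpha$ is therefore a bounded interval $(0,\alpha_*]$. We take this as the definition of $\alpha_*$. By Lemma~\ref{lem:criterion},
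\begin{equation} \label{eq:threshold}
\alpha\leq\alpha_* \qquad\Longleftrightarrow\qquad Z_\alpha(2/\alpha)\leq2/\alpha.
\end{equation}

\section{Estimates of Euler--Maclaurin type} \label{sec:tails}
Our next task is to estimate the tails
\[X_n := \lim_{M\to\infty}\Phi_n\circ\cdots\circ\Phi_M(0),\]
which satisfy $X_n=\Phi_n(X_{n+1})$ and $X_1=Z_\alpha(\lambda)$. For $\lambda\geq2/\alpha$, we write
\[\mu:=\frac{2\alpha}{\lambda},\qquad \sigma:=\sqrt{\alpha^2-\mu},\qquad C_n:=\alpha\,\frac{1+q_n}{1-q_n}.\]
Here $\sigma$ is the spectral parameter used in \cite{BPP24}. In this notation \eqref{eq:Phi} reads
\begin{equation} \label{eq:PhiC}
\Phi_n(x)=\frac1n+\frac{(C_n-\alpha)x}{C_n+\alpha-\mu x}.
\end{equation}
We begin with the numbers $C_n$. Set $E:=(4\alpha^2-1)(\alpha^2-1)/180$, and define $\varepsilon_n$ by
\begin{equation} \label{eq:epsn}
\left(n+\frac12\right)C_n=n(n+1)+\frac{1+2\alpha^2}{6}-\varepsilon_n.
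\end{equation}

\begin{lem} \label{lem:coth}
If $\alpha\geq3/2$ and $n\geq1$, then $0\leq\varepsilon_n\leq E/(n+1/2)^2$.
\end{lem}

\begin{proof}
For $y>1/2$, consider
\[C(y):=\alpha\coth\left(\alpha\log\frac{y+1/2}{y-1/2}\right),\qquad g(y):=y+\frac{4\alpha^2-1}{12y},\]
and $D:=g-C$. At $y=n+1/2$ we have $\varepsilon_n=yD(y)$, so it suffices to prove that $0\leq D\leq D_0$, where $D_0(y):=E/y^3$. Both $D$ and $D_0$ tend to $0$ as $y\to\infty$. Since $(y^2-1/4)C'=C^2-\alpha^2$, a computation gives
\begin{align*}
(y^2-1/4)D' &= (g+C)D-5E/y^2,\\
(y^2-1/4)(D-D_0)' &= (g+C)D-\left(2y+\frac{3}{4y}\right)D_0.
\end{align*}
By the first equation, $D'<0$ wherever $D<0$. A negative value of $D$ is therefore incompatible with $D\to0$.

The function $C$ increases with $\alpha$ and equals $y+1/(4y)$ for $\alpha=1$. Since $g\geq y+2/(3y)$, it follows that $g+C\geq2y+3/(4y)$. By the second equation, $(D-D_0)'>0$ wherever $D>D_0$. A positive value of $D-D_0$ is therefore also impossible.
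\end{proof}

When $\lambda=\infty$, we have $X_N=N^{2\alpha}\sum_{n\geq N}n^{-1-2\alpha}$, and the main terms in the next lemma are those of the Euler--Maclaurin formula.

\begin{lem} \label{lem:tail}
Suppose that $\alpha\geq3/2$ and $\lambda\geq\max(1,2/\alpha)$, and set
\[\kappa:=\frac{1+2\sigma}{12}+\frac{\mu}{24(1+\sigma)},\qquad \tau:=\frac{(4+4\sigma-\mu)\kappa^2+E}{2(1+\sigma)}.\]
Then, for every integer $N\geq\alpha$,
\[0\leq\frac{1}{\alpha+\sigma}+\frac{1}{2N}+\frac{\kappa}{N^2}-X_N\leq\frac{\tau}{N^4}.\]
\end{lem}

\begin{proof}
We first check that
\begin{equation} \label{eq:small}
\mu\leq4(1+\sigma),\qquad 2\kappa\leq N,\qquad 0\leq\tau\leq\kappa N^2.
\end{equation}
Since $\lambda\geq1$, we have $\mu\leq2\alpha$. Hence $\alpha-\sigma=\mu/(\alpha+\sigma)\leq2$ and $\mu\leq4+2\sigma$. It follows that $2\kappa\leq1/2+\alpha/3\leq N$ and that $\tau\geq0$. Finally, $2(1+\sigma)\kappa\geq\alpha^2/12$ and $E\leq\alpha^4/45$, so $\tau\leq\kappa(2\kappa+4\alpha^2/15)\leq\kappa N^2$, because $N\geq2$.

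We will compare $X_n$ with
\[u_n:=\frac{1}{\alpha+\sigma}+\frac{1}{2n}+\frac{t}{n^2}\]
for two values of the parameter $t$. In view of \eqref{eq:PhiC}, we need the sign of
\[W_n:=(C_n+\alpha-\mu u_{n+1})\left(u_n-\frac1n\right)-(C_n-\alpha)u_{n+1}.\]
Put
\[\xi:=-\frac{1}{2n}+\frac{t}{n^2},\qquad \eta:=\frac{1}{2(n+1)}+\frac{t}{(n+1)^2},\qquad P:=n(n+1).\]
As $\mu=\alpha^2-\sigma^2$, we have $W_n=1+\sigma(\xi+\eta)-\mu\xi\eta-C_n(\eta-\xi)$. Moreover,
\begin{gather*}
P^2(\xi+\eta)=(2t-1/2)P+t,\qquad P^2\xi\eta=-P/4+t/2+t^2,\\
P^2(\eta-\xi)=(n+1/2)(P-2t).
\end{gather*}
We insert \eqref{eq:epsn} and use that $(1+2\alpha^2)/6+\sigma/2-\mu/4=2(1+\sigma)\kappa$ to arrive at
\begin{equation} \label{eq:key}
P^2W_n=2(1+\sigma)(t-\kappa)P+t\big(4(1+\sigma)\kappa-\mu t\big)+\varepsilon_n(P-2t).
\end{equation}

Take first $t=\kappa$, and let $n\geq N$. Then $W_n\geq0$ by \eqref{eq:small}, \eqref{eq:key} and Lemma~\ref{lem:coth}. Since $u_n>1/n$ and $C_n>\alpha$, this forces $C_n+\alpha-\mu u_{n+1}>0$ and $\Phi_n(u_{n+1})\leq u_n$. Thus $\Phi_N\circ\cdots\circ\Phi_M(0)\leq u_N$ for every $M$, which proves the first inequality.

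Take next $t=\kappa-\delta$ with $\delta:=\tau/N^2$, so that $0\leq t\leq\kappa$. For $n\geq N$, the same three ingredients give
\begin{align*}
P^2W_n&\leq-2(1+\sigma)\delta(N^2+N)+(4+4\sigma-\mu)\kappa^2+\mu\kappa\delta+E\\
&=-\delta\big(2(1+\sigma)N-\mu\kappa\big)\leq0.
\end{align*}
The denominators remain positive, since we have decreased $u_{n+1}$. Therefore $u_n\leq\Phi_n(u_{n+1})<\infty$ for $n\geq N$.

It remains to deduce that $u_N\leq X_N$. Set $d_n:=u_n-X_n$ and assume that $d_N>0$. Since $d_n\leq\Phi_n(u_{n+1})-\Phi_n(X_{n+1})$, we get $d_n>0$ for all $n\geq N$. With $\beta_n:=(1-q_n)/\lambda$, the same inequality and \eqref{eq:Phi} yield
\begin{equation} \label{eq:recip}
\frac{\Phi_n'(u_{n+1})}{d_n}\geq\frac{1}{d_{n+1}}+\frac{\beta_n}{1-\beta_nu_{n+1}}\geq\frac{1}{d_{n+1}}+\beta_n.
\end{equation}
We have $\beta_n=\mu/n+O(n^{-2})$. Hence, for $x=1/(\alpha+\sigma)+O(1/n)$,
\begin{equation} \label{eq:deriv}
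\Phi_n'(x)=\frac{q_n}{(1-\beta_nx)^2}=1-\frac{2\sigma}{n}+O(n^{-2}).
\end{equation}
The products $\Pi_n:=\prod_{j=N}^{n-1}\max(1,\Phi_j'(u_{j+1}))$ are thus bounded by some constant $\Pi$, and \eqref{eq:recip} gives
\[0<\frac{1}{\Pi_{n+1}d_{n+1}}\leq\frac{1}{\Pi_nd_n}-\frac{\beta_n}{\Pi}\]
for all $n\geq N$. This is impossible, because $\sum_n\beta_n=\infty$.
\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:main}.

\begin{lem} \label{lem:numerics}
We have $1.51798\leq\alpha_*<1.518$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:tail} with $\lambda=2/\alpha$ and $N=10$. Then $\sigma=0$, $\mu=\alpha^2$ and $\kappa=(2+\alpha^2)/24$. For $\alpha=1.51798$ we get $X_{10}\leq0.7105637$. For $\alpha=1.518$ we have $\tau<0.06$ and get $X_{10}\geq0.7105489$. We carry these bounds down to $X_1$ by nine evaluations of \eqref{eq:Phi} each. The table lists $q_n$ with an error below $10^{-9}$.
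\begin{center}
\medskip
\begin{tabular}{r|cc|cc}
 & \multicolumn{2}{c|}{$\alpha=1.51798$} & \multicolumn{2}{c}{$\alpha=1.518$}\\
$n$ & $q_n$ & $x_n$ & $q_n$ & $x_n$\\ \hline
10 & & 0.7105637 & & 0.7105489\\
9 & 0.726243217 & 0.7165385 & 0.726240156 & 0.7165236\\
8 & 0.699363541 & 0.7240685 & 0.699360246 & 0.7240535\\
7 & 0.666712762 & 0.7338501 & 0.666709201 & 0.7338350\\
6 & 0.626256468 & 0.7470667 & 0.626252607 & 0.7470515\\
5 & 0.574921969 & 0.7659023 & 0.574917776 & 0.7658871\\
4 & 0.507908027 & 0.7948742 & 0.507903494 & 0.7948589\\
3 & 0.417533180 & 0.8450324 & 0.417528375 & 0.8450171\\
2 & 0.292007483 & 0.9520049 & 0.292002747 & 0.9519899\\
1 & 0.121922813 & 1.3175380 & 0.121919433 & 1.3175248
\end{tabular}
\medskip
\end{center}
The entries on the left satisfy $x_n\geq\Phi_n(x_{n+1})$, so
\[Z_\alpha(2/\alpha)\leq1.3175380<1.3175404\ldots=2/\alpha\qquad(\alpha=1.51798).\]
The entries on the right satisfy $x_n\leq\Phi_n(x_{n+1})$, so
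\[Z_\alpha(2/\alpha)\geq1.3175248>1.3175230\ldots=2/\alpha\qquad(\alpha=1.518).\]
The claim follows from \eqref{eq:threshold}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cf}} \label{sec:cf}
In this section we regard $\alpha$ and $\sigma$ as independent variables, with
\[\lambda=\lambda(\alpha,\sigma)=\frac{2\alpha}{\alpha^2-\sigma^2}.\]
For complex values of these variables, $\Phi_n$ denotes the M\"obius map \eqref{eq:Phi}. Analyticity in $\sigma$ of the generalised eigenvectors of the Jacobi matrix was proved in \cite[Sec.~2]{BPP24}. We need a version of this in both variables, with information about the derivatives.

\begin{lem} \label{lem:analytic}
Let $\alpha_1>3/2$ and $0\leq\sigma_1<\alpha_1$. Suppose that $\lambda>1$ and $Z_\alpha(\lambda)<\infty$ at $(\alpha_1,\sigma_1)$. Then there is a function $F$, analytic in a complex neighbourhood of $(\alpha_1,\sigma_1)$, such that $F(\alpha,\sigma)=Z_\alpha(\lambda)$ at the real points of this neighbourhood with $\sigma\geq0$. If $\sigma_1=0$, then
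\[\partial_\sigma F(\alpha_1,0)<0\qquad\text{and}\qquad\partial_\alpha F(\alpha_1,0)\geq-\alpha_1^{-2}.\]
\end{lem}

\begin{proof}
We work in a small neighbourhood where $\mre(\sigma)>-1/8$, and all estimates are uniform there. Let $\ell_n:=1/(\alpha+\sigma)+1/(2n)$, and let $D_n$ be the closed disc with centre $\ell_n$ and radius $1/n$. The algebraic identity \eqref{eq:key} holds for complex parameters, and Taylor expansion shows that $C_n=n+1/2+O(1/n)$, so $\varepsilon_n=O(1)$. Taking $t=0$, we get
\[\Phi_n(\ell_{n+1})=\ell_n+O(n^{-3}).\]
The expansion \eqref{eq:deriv} also remains valid, and gives $|\Phi_n'|\leq1+1/(2n)$ on $D_{n+1}$ for large $n$. Since
\[\left(1+\frac1{2n}\right)\frac1{n+1}=\frac1n-\frac{1}{2n(n+1)},\]
there is some $N$ such that $\Phi_n(D_{n+1})\subset D_n$ for $n\geq N$.

The derivative of $G_M:=\Phi_N\circ\cdots\circ\Phi_{M-1}$ is now $O(\sqrt M)$ on $D_M$. Hence $G_{M+1}(\ell_{M+1})-G_M(\ell_M)=O(M^{-5/2})$, and $G_M(\ell_M)$ converges uniformly to an analytic function of $(\alpha,\sigma)$. At real points with $\sigma\geq0$ the limit is $X_N$, because $X_N=G_M(X_M)$ and $X_M-\ell_M=O(M^{-2})$ by Lemma~\ref{lem:tail}. At $(\alpha_1,\sigma_1)$ the denominators in $\Phi_1\circ\cdots\circ\Phi_{N-1}(X_N)$ are positive, since $Z_\alpha(\lambda)<\infty$. In a smaller neighbourhood and for large $M$, the functions
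\[F_M:=\Phi_1\circ\cdots\circ\Phi_{M-1}(\ell_M)\]
are therefore analytic and converge uniformly to the required $F$. Their derivatives converge as well. We may also assume that all denominators in $F_M$ are positive at real points.

Suppose that $\sigma_1=0$. The maps $\Phi_n$ depend on $\sigma$ only through $\sigma^2$, so
\[\partial_\sigma F_M(\alpha_1,0)=-\alpha_1^{-2}\,(\Phi_1\circ\cdots\circ\Phi_{M-1})'(\ell_M).\]
By the chain rule the last derivative is a product of positive factors. The $n$th factor has a positive limit as $M\to\infty$. For $n\geq N$ it is $1+O(n^{-2})$ uniformly in $M$, by \eqref{eq:deriv}. The product is thus bounded away from $0$, and $\partial_\sigma F(\alpha_1,0)<0$.

Finally, let $\sigma=0$ and let $\alpha$ be real. The map $x\mapsto\Phi_n(x)-1/n$ is the flow of $x'=\alpha^2x^2-2\alpha x$ for the time $\log(1+1/n)$. In the variable $\theta=x-1/\alpha$ this equation reads
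\[\theta'=\alpha^2\theta^2-1.\]
So $F_M(\alpha,0)-1/\alpha$ is obtained from $\theta=1/(2M)$ by alternately following this flow and adding $1/n$, for $n=M-1,\ldots,1$. Only the vector field depends on $\alpha$, and it is non-decreasing in $\alpha$. By the comparison principle for scalar differential equations, $F_M(\alpha,0)-1/\alpha$ is non-decreasing. Letting $M\to\infty$ gives the last inequality.
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{thm:cf}]
The right-hand side of \eqref{eq:fixed} is non-increasing in $\lambda$, so there is at most one solution. If $\alpha\leq\alpha_*$, then $\|B_\alpha\|=2/\alpha$ is a solution by \eqref{eq:threshold}.

For $\alpha\geq\alpha_*$, set $\sigma(\alpha):=\sqrt{\alpha^2-2\alpha/\|B_\alpha\|}$. This function is continuous and vanishes only at $\alpha_*$. By \eqref{eq:brevig} and Lemma~\ref{lem:criterion} we have $\|B_\alpha\|>1$ and $Z_\alpha(\|B_\alpha\|)\leq\|B_\alpha\|$. Since $\alpha_*>3/2$, Lemma~\ref{lem:analytic} applies at each point $(\alpha,\sigma(\alpha))$. Near such a point we put $H:=F-\lambda$.

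Let $\alpha>\alpha_*$. Then $Z_\alpha$ is continuous at $\|B_\alpha\|$, and $Z_\alpha(\lambda)>\lambda$ for $\lambda<\|B_\alpha\|$ by Lemma~\ref{lem:criterion}. Hence $Z_\alpha(\|B_\alpha\|)=\|B_\alpha\|$. This proves \eqref{eq:fixed} and shows that $H(\alpha,\sigma(\alpha))=0$. Letting $\alpha\to\alpha_*^+$ we get $H(\alpha_*,0)=0$, so $\alpha_*$ solves $\alpha Z_\alpha(2/\alpha)=2$. By \eqref{eq:threshold} there is no larger solution.

We have $\partial_\sigma H<0$ at $(\alpha,\sigma(\alpha))$ for every $\alpha\geq\alpha_*$. For $\alpha>\alpha_*$ this holds because $Z_\alpha$ is non-increasing and $\partial_\sigma\lambda>0$. For $\alpha=\alpha_*$ it follows from Lemma~\ref{lem:analytic}. By the implicit function theorem, $\sigma(\alpha)$ and hence $\|B_\alpha\|$ extend analytically from $[\alpha_*,\infty)$ to a neighbourhood of it. Lemma~\ref{lem:analytic} also gives $\partial_\alpha H(\alpha_*,0)\geq\alpha_*^{-2}$, so $\sigma'(\alpha_*)>0$. Therefore
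\[\|B_\alpha\|-\frac2\alpha=\frac{2\sigma(\alpha)^2}{\alpha(\alpha^2-\sigma(\alpha)^2)}\sim\frac{2\sigma'(\alpha_*)^2}{\alpha_*^3}(\alpha-\alpha_*)^2\]
as $\alpha\to\alpha_*^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: $\alpha\geq\alpha_*$} \label{sec:main}
We first compute the norms of the finite sections. Fix $N\geq2$, let $x$ and $t=(t_1,\ldots,t_{N-1})$ be variables, and define power series $V_n=V_n(x,t)$ by
\begin{equation} \label{eq:V}
V_N:=0,\qquad V_{n-1}:=t_{n-1}\psi_n(x,V_n)\qquad(2\leq n\leq N).
\end{equation}
Since
\[\psi_n(-x,v)=v+\frac{(1+v)^2}{n-1-nx-v},\]
the Taylor series of $\psi_n(-x,v)$ has non-negative coefficients and converges for $n|x|+|v|<n-1$. Hence $V_n(-x,t)$ also has non-negative coefficients. Put $p_n:=(n/(n+1))^5$, which is the value of $q_n$ at $\alpha=5/2$.

\begin{lem} \label{lem:majorant}
The series $V_n$ converge absolutely when $|x|\leq1/10$ and $|t_j|\leq p_j$ for all $j$. On this set $|V_n|<1$ for all $n$, and $|V_1|\leq0.09$.
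\end{lem}

\begin{proof}
By the sign pattern, it is enough to run \eqref{eq:V} at $x=-1/10$ and $t=p$, checking the stated bounds and that $V_n<0.9n-1$ for $n\geq2$. Here
\[\psi_n(-1/10,v)=\frac{1+(0.9n+1)v}{0.9n-1-v}\]
is increasing in $v$. For $n\geq7$, Lemma~\ref{lem:coth} with $\alpha=5/2$ gives
\[\frac52\cdot\frac{1+p_n}{1-p_n}\leq n+\frac12+\frac{2}{n+1/2}\leq\frac{9n}{8},\]
and the resulting inequality is equivalent to $\psi_n(-1/10,p_n)\leq1$. By downward induction, $V_n\leq p_n$ for $n\geq6$. In particular $V_6\leq0.47$, and five more steps give
\[V_5\leq0.42,\quad V_4\leq0.36,\quad V_3\leq0.29,\quad V_2\leq0.2,\quad V_1\leq0.09.\]
If $N<6$, we enter this chain at $V_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: $\alpha\geq5/2$]
Let $j\geq1$. In $V_1^j=t_1^j\psi_2(x,V_2)^j$ we expand in powers $V_2^{k_2}$. We then expand $V_2^{k_2}=t_2^{k_2}\psi_3(x,V_3)^{k_2}$ in powers $V_3^{k_3}$, and continue until an exponent $k_{d+1}$ is zero. Since $V_N=0$, only $d<N$ occurs. By the definition of $\gamma(k)$, we get
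\begin{equation} \label{eq:coeff}
\frac1j\big[x^{j-1}\big]V_1(x,t)^j=\sum_{k_1=j,\ d<N}\gamma(k)\,t_1^{k_1}\cdots t_d^{k_d}.
\end{equation}
All the numbers $(-1)^{j-1}\gamma(k)$ in this sum are non-negative. We set $t=p$, use Cauchy's estimate with Lemma~\ref{lem:majorant}, sum over $j$ and let $N\to\infty$. This gives
\begin{equation} \label{eq:absolute}
\sum_k|\gamma(k)|\,r(k)^{-5}\leq\sum_{j=1}^\infty\frac{10^{j-1}(0.09)^j}{j}=\frac{\log10}{10}<\frac14.
\end{equation}

Now let $\alpha\geq5/2$ and set $t_n=q_n\leq p_n$. Since $|V_1|<|x|$ on the circle $|x|=1/10$, Lagrange's theorem \cite[\S7.32]{WW} shows that $x=V_1(x,q)$ has exactly one solution with $|x|<1/10$, and that it is the sum of \eqref{eq:coeff} over $j\geq1$. That is,
\[x=\sum_{d<N}\gamma(k)\,r(k)^{-2\alpha}.\]
This solution is positive, because $V_1(0,q)>0$ and $V_1(1/10,q)<1/10$.

Set $\lambda:=1+x$ and $x_n:=1/n+\lambda V_n/(1+V_n)$, with $V_n$ evaluated at $(x,q)$. For $2\leq n\leq N$ we have $0\leq V_n<1<n\lambda-1$. It follows that $0<x_n<\lambda$ and
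\[\frac{x_n}{\lambda-x_n}=\frac{1+(n\lambda+1)V_n}{n\lambda-1-V_n}=\psi_n(x,V_n).\]
Writing $\rho$ for this quantity, we get from \eqref{eq:Phi} and \eqref{eq:V} that
\[\Phi_{n-1}(x_n)=\frac{1}{n-1}+\frac{\lambda q_{n-1}\rho}{1+q_{n-1}\rho}=x_{n-1}.\]
Moreover, $x_N=\Phi_N(0)$, and $x_1=\lambda$ because $V_1=x$. Thus $\Phi_1\circ\cdots\circ\Phi_N(0)=\lambda$. The left-hand side is non-increasing in $\lambda$, so Lemma~\ref{lem:criterion} shows that
\[\|B_\alpha\|_N=\lambda=1+\sum_{d<N}\gamma(k)\,r(k)^{-2\alpha}.\]
By \eqref{eq:absolute} we may let $N\to\infty$, and we obtain $\|B_\alpha\|=1+\sum_k\gamma(k)r(k)^{-2\alpha}$. Formula \eqref{eq:main} follows by dominated convergence.

There are six tuples with $r(k)<16/3$, and for these we compute:
\[\begin{array}{c|cccccc}
k & (1) & (1,1) & (2) & (1,1,1) & (1,2) & (1,1,1,1)\\ \hline
r(k) & 2 & 3 & 4 & 4 & 9/2 & 5\\
\gamma(k) & 1 & 2 & -2 & 3 & 1 & 4
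\end{array}\]
By \eqref{eq:absolute}, the other terms contribute at most $\frac14(16/3)^{5-2\alpha}$. This proves \eqref{eq:asymp}.
\end{proof}

In the remaining range we combine Theorem~\ref{thm:cf} with Riesz's summation theorem \cite{Riesz}. The case we need has a short proof, which we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}: $\alpha_*\leq\alpha<5/2$]
By \eqref{eq:absolute}, the function
\[f(s):=\sum_k\gamma(k)\,r(k)^{-s}\]
is bounded and analytic in $\mathbb{C}_5$, and we have seen that $f(2\alpha)=\|B_\alpha\|-1$ for $\alpha>5/2$. By Theorem~\ref{thm:cf}, there is some $\delta>0$ such that $f$ continues to a bounded analytic function in the half-strip
\[\mre(s)>2\alpha_*-\delta,\qquad|\mim(s)|<\delta,\]
with $f(2\alpha)=\|B_\alpha\|-1$ for all $\alpha\geq\alpha_*$.

Let $L$ be Hankel's contour, which runs from $-\infty$ to $-1$, once counterclockwise around the unit circle, and back to $-\infty$. On $L$ we have $\mre(\log z)\geq0$ and $|\mim(\log z)|\leq\pi$. For $0<\varepsilon<\delta/\pi$, the function
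\[f_\varepsilon(s):=\frac{1}{2\pi i}\int_Lf(s+\varepsilon\log z)\,e^z\,\frac{dz}{z}\]
is therefore analytic in a neighbourhood of $[2\alpha_*,\infty)$. For $s>5$ we may integrate term by term, and Hankel's formula for $1/\Gamma$ gives
\begin{equation} \label{eq:hankel}
f_\varepsilon(s)=\sum_k\frac{\gamma(k)\,r(k)^{-s}}{\Gamma(1+\varepsilon\log r(k))}.
\end{equation}
By Stirling's formula, $\Gamma(1+\varepsilon\log r)$ grows faster than any power of $r$. In view of \eqref{eq:absolute}, the series in \eqref{eq:hankel} converges absolutely to an entire function for every $\varepsilon>0$. Hence \eqref{eq:hankel} holds for all $s\geq2\alpha_*$. For such $s$, dominated convergence in the integral shows that $f_\varepsilon(s)\to f(s)$ as $\varepsilon\to0^+$. Taking $s=2\alpha$, we obtain \eqref{eq:main}.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}
\subsection{} By Theorem~\ref{thm:cf}, the norm $\|B_\alpha\|$ lies between $\lambda$ and $\max(2/\alpha,Z_\alpha(\lambda))$ for every $\lambda>0$. Together with Lemma~\ref{lem:tail}, this gives rigorous numerical values with little work. For $\alpha=2$ and $\lambda=1.106$, the choice $N=4$ yields $1.1063<Z_2(\lambda)<1.1065$. The best constant in
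\[\sum_{m=1}^\infty\sum_{n=1}^\infty a_m\overline{a_n}\,\frac{(mn)^{3/2}}{[\max(m,n)]^4}\leq C\sum_{m=1}^\infty|a_m|^2\]
is therefore $C=1.106\ldots$, while the upper bound in \eqref{eq:brevig} is $\zeta(3)=1.202\ldots$.

\subsection{} For $\alpha>1$, the lower bound $\|B_\alpha\|\geq2-\zeta(2\alpha)/\zeta(2\alpha-1)$ was noted in \cite[Sec.~5.2]{Brevig17}. It turns out to be very accurate. Its expansion begins with $1+4^{-\alpha}+2\cdot9^{-\alpha}+16^{-\alpha}+4\cdot25^{-\alpha}$, so by \eqref{eq:asymp} its error is asymptotic to $(81/4)^{-\alpha}$. Since $81/4$ is not an integer, $\|B_\alpha\|$ is not given by an ordinary Dirichlet series in $\alpha$ on any half-line.

\subsection{} For real $w$, the supremum \eqref{eq:sup} is attained by the symbol
\[\varphi_\alpha(s)=\frac12+\alpha\,\frac{1-2^{-s}}{1+2^{-s}}.\]
By \cite[Thms.~A and~D]{BPP24}, the norm of $\mathscr{C}_{\varphi_\alpha}$ is the supremum of $\|\mathscr{C}_{\varphi_\alpha}f\|_{\mathscr{H}^2}$ over normalised reproducing kernels $f$ exactly when $\|B_\alpha\|=2/\alpha$. The reproducing kernel thesis thus holds for $\varphi_\alpha$ if and only if $\alpha\leq\alpha_*$.

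\subsection{} We know of no expression for $\alpha_*$ in terms of classical constants. We have also not determined the abscissa of convergence of $\sum_k\gamma(k)r(k)^{-2\alpha}$, and we do not claim that $5/2$ is optimal.

\end{document}
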